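\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{challenge}{Challenge}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\Score}{Score}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\title{Differentially Private Steiner Tree Values with Optimal Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

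\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a public graph with private edge weights, and let $U$ be a public set of $h$ terminals. We determine the additive error needed to release, under $(\eps,\delta)$-differential privacy, the weight of a minimum Steiner tree for every set of at most $k$ terminals. For every fixed $k$ it is $\widetilde\Theta(h^{\lfloor k/2\rfloor/2}/\eps)$. The best previous upper bound was $h^{(k-1)/2+o(1)}/\eps$, due to Fan, Liu and Zou, and no lower bound growing with $k$ was known. The same upper bound was the best known for $p$-median values on $k$ clients. There we show that the optimal error is $\widetilde\Theta(\sqrt h/\eps)$ for all fixed $p<k$. Our algorithms take exponential time. They loosely echo the bounded-overlap privacy accounting that Aamand et al.\ introduced for Gomory-Hu trees, in a setting in which the pattern of overlaps is itself private.
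\end{abstract}

\section{Introduction}

In many networks the layout is public and the usage is sensitive. A road map is known to everyone, while the travel times on it are computed from the movements of individuals. Sealfon~\cite{Sea16} modeled this by a public connected undirected graph $G=(V,E)$ with $n$ vertices and private weights $w\in\R_{\ge0}^E$. Two weight vectors are \emph{neighbors} if $\|w-w'\|_1\le1$. An algorithm $\mathcal A$ is $(\eps,\delta)$-\emph{differentially private} (DP)~\cite{DMNS06} if
\[
\Pr[\mathcal A(w)\in O]\le e^{\eps}\Pr[\mathcal A(w')\in O]+\delta
\]
for all neighbors $w,w'$ and all events $O$. When $\delta=0$ we say that it is $\eps$-DP, or \emph{pure} DP.

Most work in this model concerns distances. Sealfon released all of them with additive error $\tO(n/\eps)$. This was improved to $\tO(\sqrt n/\eps)$~\cite{CGK23,FLL22}, and recently to $n^{1/3+o(1)}/\eps$ by Fan, Liu and Zou~\cite{FLZ26}. Error $\widetilde\Omega(n^{1/4})$ is necessary~\cite{BDG24}.

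A distance is the cost of connecting two vertices. The cost of connecting a set $S$ is its \emph{Steiner value} $\ST(S)$, the minimum weight of a tree in $G$ that contains $S$. Fan, Liu and Zou studied the following task. Given a public set $U$ of $h$ terminals, release $\ST(S)$ for all $S\subseteq U$ with $2\le|S|\le k$. The \emph{error} is the largest absolute error over these sets. The graph may be far larger than $U$, so the error should depend only polylogarithmically on $n$. Adding Gaussian noise to each value gives error $\tO(h^{k/2}/\eps)$, and they improved this to $h^{(k-1)/2+o(1)}/\eps$.

For $k=2$ they observed that the exponent $1/2$ is optimal. For larger $k$ they gave no further lower bound, which leaves the exponent anywhere between $1/2$ and $(k-1)/2$. The same gap remains for the $p$-median values that they also study.

\begin{question}
What is the optimal additive error for private Steiner values when $k\ge3$?
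\end{question}

\subsection{Our Results}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
\textbf{Problem}&\textbf{Additive Error}&\textbf{DP}&\textbf{Runtime}\\\hline
Steiner or $p$-median (Gaussian noise)&$h^{k/2}$&Approx&Polynomial\\
Steiner or $p$-median~\cite{FLZ26}&$h^{(k-1)/2+o(1)}$&Approx&Polynomial\\
\textbf{Steiner (this paper)}&$h^{\lfloor k/2\rfloor/2}$, tight&Approx&Exponential\\
\textbf{Steiner (this paper)}&$h^{\lfloor k/2\rfloor}$&Pure&Exponential\\
\textbf{$p$-median (this paper)}&$h^{1/2}$, tight&Approx&Exponential
\end{tabular}
\caption{Bounds for $h$ terminals and fixed $p<k$. A factor $1/\eps$ and polylogarithmic factors are hidden.}
\end{table}

We answer this question for every $k$. Throughout, $r=\lfloor k/2\rfloor$, $0<\eps\le1$ and $0<\delta,\beta\le1/2$.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there is an $(\eps,\delta)$-DP algorithm that releases the Steiner values of all sets of at most $k$ terminals. With probability at least $1-\beta$ its error is
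\[
O\!\left(\frac{k^2\,h^{r/2}}{\eps}\,\log^4n\,\log(n/\beta)\sqrt{\log(1/\delta)}\right).
\]
There is also an $\eps$-DP algorithm with error $O(k^2h^{r}\log^4n\log(n/\beta)/\eps)$.
\end{theorem}

Thus triples of terminals are no harder than pairs, and the exponent grows like $k/4$ and not $k/2$. The price is running time. The algorithm of~\cite{FLZ26} is polynomial for fixed $k$, and ours is exponential in the size of $G$.

\paragraph{Tightness of Our Main Result.}
The exponent in Theorem~\ref{thm:main} cannot be improved, whatever the running time.

\begin{theorem}\label{thm:lower}
Fix $k\ge2$. For every large enough $h$ there is a graph with $h$ terminals and $h^{O(k)}$ vertices for which the following holds. Suppose $\delta\le\eps/10$ and an $(\eps,\delta)$-DP algorithm has error at most $\alpha$ with probability at least $0.9$ on every weight vector. Then
\[
\alpha=\Omega_k\!\left(\frac{h^{r/2}}{\eps\sqrt{\log h}}\right).
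\]
\end{theorem}

The lower bound holds even when neighbors may differ on only one edge, which is the weaker privacy notion used in~\cite{FLZ26}. The upper bounds hold for $\ell_1$ neighbors. In Section~\ref{sec:median} we also show that the optimal error for $p$-median values is $\widetilde\Theta(\sqrt h/\eps)$, so there the exponent does not grow with $k$ at all.

\paragraph{Techniques of Independent Interest.}
The upper bounds rest on a private version of one shortest-path computation. An \emph{offset vector} is a public $q\in(\R\cup\{\infty\})^V$ with at least one finite entry. Let
\[
d^q(v)=\min_{u\in V}\bigl(q_u+d_w(u,v)\bigr),
\]
where $d_w$ is the shortest-path distance. This is the distance to $v$ from a source joined to each $u$ by an edge of length $q_u$.

\begin{theorem}\label{thm:sssp}
There is an $\eps$-DP algorithm that, given $q$, outputs $y\in\R^V$ such that with probability at least $1-\beta$,
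\[
d^q(v)\le y_v\le d^q(v)+O\bigl(\log^4n\log(n/\beta)/\eps\bigr)\qquad\text{for all }v\in V.
\]
\end{theorem}

The approach has a loose parallel in the private Gomory-Hu tree of Aamand et al.~\cite{ACD25}. Their recursion has low depth. Where several branches need the same edge, the shared information is released once in noisy form, and those branches work from the released copy. The privacy cost is then governed by the depth and a small overlap, and not by the number of branches. We also use few rounds and work from released values, but we cannot use their composition theorem. It requires releasing which edges each branch reads, and for us that is private.

\subsection{Other Related Work}

Fan, Liu and Zou~\cite{FLZ26} also neutralize heavily used edges by releasing distances to their endpoints. They choose such edges one at a time, and their analysis counts the queries that remain. We choose all the relay points of a round at once, and we measure progress by a flow capacity.

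Limiting sensitivity by a capacitated flow goes back to Kasiviswanathan et al.~\cite{KNRS13}. Our halving of capacities is in the spirit of capacity scaling~\cite{EK72}. Separator-based algorithms for private distances appear in~\cite{DFL25}. Gupta et al.~\cite{GLM10} study a different Steiner problem, in which the metric is public and the terminals are private.

The layered graph in our lower bound is the one of Bodwin and Hoppenworth~\cite{BH23}, which Bodwin et al.~\cite{BDG24} used to bound discrepancy. Its consequence for $k=2$ is noted in~\cite{FLZ26}. We include a direct proof of that case, by reconstruction in the style of Dinur and Nissim~\cite{DN03}.

\section{Technical Overview}

\subsection{Obstacles in Privatizing the Algorithm of Dreyfus and Wagner}

The classical algorithm for Steiner values~\cite{DW71} fills a table with one row for each set $X$ of terminals and one column for each vertex $v$. The entry is $\ST(X\cup\{v\})$. Each row has the form $d^q$, where $q$ is computed from the rows of smaller sets. So it is natural to release the table row by row.

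Neither standard way of releasing a row is accurate enough. Noise on the edges accumulates along a path and gives error about $n$. Noise on the entries must be polynomial in $n$ as well, because one edge can lie on the shortest paths to almost all vertices.

\subsection{Three Core Challenges}

Consider a long path that ends in a vertex $c$ with many branches. Every shortest path to a branch uses the long path. Once a noisy distance to $c$ is public, each branch can be measured from $c$, and the branches no longer share an edge. Here the released number does the job of the noisy boundary edges in~\cite{ACD25}.

In a general graph we do not know where such vertices are. We cannot release the shortest paths to find out, since releasing even one nearly shortest path costs error $\Omega(n)$~\cite{Sea16}.

\begin{challenge}
Reduce the overlap among the paths without revealing any of them.
\end{challenge}

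The errors of successive releases add up along a path, so there can only be a few rounds. A round will also turn out to control only an average error.

\begin{challenge}
Remove all overlap in polylogarithmically many rounds, with a guarantee for every vertex.
\end{challenge}

Finally, releasing $K$ rows multiplies the error by about $\sqrt K$. Using all rows with $|X|\le k-1$ would only recover the exponent $(k-1)/2$.

\begin{challenge}
Find the number of rows that is needed, and show that no other method does better.
\end{challenge}

\subsection{Addressing Challenge 1: Halving a Hidden Overlap (Section~\ref{sec:step})}

We keep a public upper bound, or \emph{label}, on the distance of every vertex. We measure the quality of the labels by the best system of paths that starts from them and uses each edge at most $\Lambda$ times. This quantity has sensitivity $\Lambda$ by definition, and the paths are never output.

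A system of $N$ paths with overlap about $2\Lambda$ can be turned into one with overlap $\Lambda$ by restarting the paths at about $N/\Lambda$ vertices. We choose these vertices and their new labels with the exponential mechanism. The choice has about $(N/\Lambda)\log n$ bits and the score has sensitivity $O(\Lambda)$. The loss is therefore $\tO(N/\eps)$, which is polylogarithmic per path at every value of $\Lambda$. A penalty term keeps each new label above the true distance.

\subsection{Addressing Challenge 2: From Average to Worst Case (Section~\ref{sec:sssp})}

After $O(\log n)$ halvings the overlap is zero, and the labels themselves are the answer. We run these halvings with an objective that rewards only the vertices whose labels are still poor. That set is private, but the loss is proportional to its size. So each such phase halves the set, and $O(\log n)$ phases empty it.

\subsection{Addressing Challenge 3: Half of the Terminals (Sections~\ref{sec:final} and~\ref{sec:lower})}

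Every tree has a vertex whose removal leaves at most half of the terminals in each component. Hence the rows with $|X|\le r$ determine all the values, and there are at most $h^r$ of them.

For the lower bound we use $r$ terminals as the address of one among about $h^r$ vertices. A Steiner value on $2r$ terminals then equals the distance between two addressed vertices, plus a known constant. This embeds a hard instance for distances with about $h^r$ endpoints.

\section{Preliminaries}

\subsection{Notation}

We write $(z)_+=\max(z,0)$, and $\lg$ is the base-$2$ logarithm. Inequalities between vectors hold coordinatewise. Paths are simple and directed, and a single vertex counts as a path. A path $P$ runs from $\first(P)$ to $\last(P)$ and has weight $w(P)$.

The \emph{sensitivity} of a function of $w$ is its largest change between neighbors. Each $d^q(v)$ has sensitivity at most $1$. Moreover $d^q\le q$, and every path $P$ satisfies
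\begin{equation}\label{eq:triangle}
d^q(\last(P))\le d^q(\first(P))+w(P).
\end{equation}

\subsection{Differential Privacy}

We use the following standard facts; see~\cite{DR14}.

\begin{fact}[Laplace mechanism]\label{fact:lap}
Adding independent $\Lap(n/\eta)$ noise to $n$ values of sensitivity $1$ is $\eta$-DP. Also $\Pr[|\Lap(b)|>bs]=e^{-s}$.
\end{fact}

\begin{fact}[Composition]\label{fact:comp}
Running $K$ adaptively chosen $\eps_0$-DP algorithms is $K\eps_0$-DP. It is $(\eps,\delta)$-DP if $\eps_0=\eps/\sqrt{8K\ln(1/\delta)}$.
\end{fact}

\begin{fact}[Exponential mechanism~\cite{MT07}]\label{fact:exp}
Let $\nu$ be a public positive weight function on a finite set, with total weight at most $Z$. Suppose each score $f(x)$ has sensitivity at most $\Delta$. Sampling $x$ with probability proportional to $\nu(x)e^{\eta f(x)}$ is $2\eta\Delta$-DP. For every $x^*$ and $s>0$,
\[
\Pr[f(x)<f(x^*)-s]\le Ze^{-\eta s}/\nu(x^*).
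\]
\end{fact}

\begin{fact}[Group privacy]\label{fact:group}
For inputs joined by $b$ neighbor steps, an $(\eps,\delta)$-DP algorithm satisfies the privacy inequality with parameters $(b\eps,\,be^{b\eps}\delta)$.
\end{fact}

\section{Core Halving Step}\label{sec:step}

In this section $G$ has maximum degree at most $3$. Fix an offset vector $q$ and write $d=d^q$. Fix $\eta>0$ and $\gamma\in(0,1)$, and set
\[
a=\eta^{-1}\ln(11n^2/\gamma).
\]
The step receives two public vectors, the \emph{labels} $y\in\R^V$ and the \emph{bids} $t\in\R^V$. Labels are \emph{sound} if $y\ge d$. A vertex $v$ is \emph{active} if $t_v>d(v)$. The number $N$ of active vertices appears only in the analysis.

\begin{definition}[Routing]
A \emph{routing} is a set of paths with distinct last vertices. Its \emph{overlap} is the largest number of its paths that use the same edge, in either direction. The \emph{profit} of a path $P$ is
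\[
t_{\last(P)}-y_{\first(P)}-w(P).
\]
For an integer $\Lambda\ge0$, let $\Val_\Lambda(y)$ be the largest total profit of a routing with overlap at most $\Lambda$.
\end{definition}

\begin{lemma}\label{lem:val}
The following hold.
\begin{enumerate}
\item[(a)] $\Val_\Lambda(y)$ has sensitivity at most $\Lambda$.
\item[(b)] $\Val_\Lambda(y)$ is nonincreasing in $y$. Raising one label by $a$ lowers it by at most $(3\Lambda+1)a$.
\item[(c)] $\Val_0(y)=\sum_v(t_v-y_v)_+$.
\item[(d)] If $y\le q$ and $\Lambda\ge n$, then $\Val_\Lambda(y)\ge\sum_v(t_v-d(v))_+$.
\item[(e)] If $y$ is sound, every path with positive profit ends at an active vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of allowed routings does not depend on $w$, and each uses an edge at most $\Lambda$ times. This gives (a). For (b), at most $3\Lambda$ paths leave a vertex through its edges, and at most one more consists of that vertex alone. Overlap $0$ allows only single-vertex paths, which gives (c). For (d), join each active $v$ by a shortest path from a vertex that attains the minimum in $d^q(v)$. There are at most $n$ such paths. Part (e) follows from \eqref{eq:triangle}.
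\end{proof}

A \emph{candidate} is a vector $x\in\{0,1,\dots,2n\}^V$. It proposes the new labels $y^x=y-ax$.

\begin{definition}[Certificate]
A \emph{certificate} for $x$ assigns to each $u\in\supp x$ a distribution $\mu_u$ on paths that end at $u$, such that every edge $e$ satisfies $\sum_u\Pr_{P\sim\mu_u}[e\in P]\le2$. Its \emph{cost} is
\[
\sum_{u\in\supp x}\Bigl(\E_{P\sim\mu_u}\bigl[y_{\first(P)}+w(P)\bigr]+a-y^x_u\Bigr)_+ .
\]
Let $\Pen(x)$ be the minimum cost of a certificate for $x$.
\end{definition}

Single-vertex paths always give a certificate, so $\Pen(x)$ is well defined. Note that certificates start from the old labels $y$.

\begin{algorithm}[ht]
\caption{\textsc{HalveOverlap}$(w,y,t,\Lambda)$}\label{alg:step}
\begin{algorithmic}[1]
\State For each candidate $x$, let $\nu(x)=(2n^2)^{-|\supp x|}$ and
$\Score(x)=\dfrac{\Val_\Lambda(y^x)}{\Lambda+1}-4\Pen(x)$
\State Sample $x$ with probability proportional to $\nu(x)e^{\eta\Score(x)}$
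\State \Return $y^x$
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}

\begin{lemma}\label{lem:step}
Suppose $d(v)\le y_v\le d(v)+2na$ for all $v$. The output $y'$ of Algorithm~\ref{alg:step} satisfies $y'\le y$. With probability at least $1-\gamma$, it is sound and
\[
\Val_\Lambda(y')\ge\Val_{2\Lambda+1}(y)-3aN .
\]
\end{lemma}

We first prove soundness, and then exhibit one good candidate.

\begin{lemma}\label{lem:sound}
If $y$ is sound, then $y'$ is sound with probability at least $1-\gamma/2$.
\end{lemma}

\begin{proof}
Fix a vertex $u$ and a candidate $x$ with $y^x_u<d(u)$. Since $y$ is sound, $x_u\ge1$. Let $x'$ be $x$ with $x_u$ decreased by one.

By soundness and \eqref{eq:triangle}, every path $P$ ending at $u$ has $y_{\first(P)}+w(P)\ge d(u)>y^x_u$. So in any certificate for $x$, the term of $u$ exceeds $a$. Passing to $x'$ lowers this term by $a$ if $x_u\ge2$, and removes it if $x_u=1$. The other terms are unchanged. Hence $\Pen(x')\le\Pen(x)-a$. Together with Lemma~\ref{lem:val}(b), this gives
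\[
\Score(x')\ge\Score(x)-\frac{(3\Lambda+1)a}{\Lambda+1}+4a\ge\Score(x)+a .
\]
Also $\nu(x')\ge\nu(x)$. Thus $x'$ is at least $e^{\eta a}$ times as likely as $x$. The map $x\mapsto x'$ is injective, so $\Pr[y'_u<d(u)]\le e^{-\eta a}$. A union bound over $u$ gives failure probability at most $ne^{-\eta a}\le\gamma/2$.
\end{proof}

\begin{lemma}\label{lem:cand}
Under the hypothesis of Lemma~\ref{lem:step}, some candidate $x^*$ satisfies
\[
|\supp x^*|\le\frac N{\Lambda+1},\qquad\Pen(x^*)=0,\qquad\Val_\Lambda(y^{x^*})\ge\Val_{2\Lambda+1}(y)-2aN .
\]
\end{lemma}

\begin{proof}
Take a routing that attains $\Val_{2\Lambda+1}(y)$, and drop the paths whose profit is not positive. By Lemma~\ref{lem:val}(e), at most $N$ paths remain.

We may assume that the arcs traversed by these paths contain no directed cycle, including cycles of length two. Indeed, view the routing as an integral flow from its first vertices to its last vertices. Cancel directed cycles, and decompose the remaining flow into paths again. The multiset of first vertices and the set of last vertices are unchanged, and no edge is used more often than before. Since $w\ge0$, the total profit does not decrease.

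\emph{Cutting the paths.} Process the vertices in reverse topological order. At a vertex $u$, let $\mathcal S_u$ be the set of current paths that enter $u$ through an edge. If $|\mathcal S_u|\ge\Lambda+1$, call $u$ a \emph{relay}. In that case replace each path of $\mathcal S_u$ by its suffix from $u$, and set its prefix aside.

A path that has been cut enters only vertices that are already processed, so each path is cut at most once. Hence there are at most $N/(\Lambda+1)$ relays. After $u$ is processed, at most $\Lambda$ current paths enter it. Each edge is used in only one direction, so the final routing has overlap at most $\Lambda$.

\emph{The candidate.} For a relay $u$, let $\mu_u$ be uniform on the $|\mathcal S_u|$ prefixes set aside at $u$, counted with multiplicity. Define
\[
\theta_u=\E_{P\sim\mu_u}\bigl[y_{\first(P)}+w(P)\bigr],\qquad
x^*_u=\Bigl(\bigl\lfloor(y_u-\theta_u)/a\bigr\rfloor-1\Bigr)_+ .
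\]
Set $x^*_u=0$ at all other vertices. We have $\theta_u\ge d(u)\ge y_u-2na$, so $x^*$ is a candidate. Every relay satisfies $y^{x^*}_u\le\theta_u+2a$. If $x^*_u>0$, it also satisfies $y^{x^*}_u\ge\theta_u+a$.

Each edge lies on at most $2\Lambda+1$ prefixes, and each prefix has probability at most $1/(\Lambda+1)$. So the distributions $\mu_u$ with $u\in\supp x^*$ form a certificate, and its cost is zero.

\emph{The profit.} Evaluate the final routing with the labels $y^{x^*}\le y$. A path that was not cut loses nothing. The total profit of the paths cut at $u$ changes by
\[
|\mathcal S_u|\,(\theta_u-y^{x^*}_u)\ge-2a|\mathcal S_u| .
\]
Summing over the relays, the loss is at most $2aN$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Clearly $y'\le y$, and Lemma~\ref{lem:sound} gives soundness. Suppose first that $N\le\Lambda$. By Lemma~\ref{lem:val}(e), some optimal routing for $\Val_{2\Lambda+1}(y)$ has at most $\Lambda$ paths. Then $\Val_\Lambda(y')\ge\Val_\Lambda(y)=\Val_{2\Lambda+1}(y)$, and we are done.

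Now suppose $N\ge\Lambda+1$, and take $x^*$ from Lemma~\ref{lem:cand}. The total weight of $\nu$ is $(1+1/n)^n\le e$. By Fact~\ref{fact:exp}, with probability at least $1-\gamma/2$ the sampled $x$ satisfies
\[
\Score(x)\ge\Score(x^*)-\eta^{-1}\bigl(|\supp x^*|\ln(2n^2)+\ln(2e/\gamma)\bigr).
\]
Multiply by $\Lambda+1$, and use $\Pen(x)\ge0=\Pen(x^*)$. Both $(\Lambda+1)|\supp x^*|$ and $\Lambda+1$ are at most $N$, so
\[
\Val_\Lambda(y')\ge\Val_\Lambda(y^{x^*})-N\eta^{-1}\ln(4en^2/\gamma)\ge\Val_{2\Lambda+1}(y)-3aN.\qedhere
\]
\end{proof}

\subsection{Privacy}

\begin{lemma}\label{lem:steppriv}
For all public $y,t,\Lambda$, Algorithm~\ref{alg:step} is $18\eta$-DP.
\end{lemma}

\begin{proof}
The set of certificates for $x$ does not depend on $w$. Each certificate uses each edge with total probability at most $2$, so $\Pen(x)$ has sensitivity at most $2$. By Lemma~\ref{lem:val}(a), $\Score(x)$ has sensitivity at most $1+8=9$. Now apply Fact~\ref{fact:exp}.
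\end{proof}

This holds whether or not $y$ is sound, so privacy never depends on an accuracy event.

\section{Private Distances from One Source}\label{sec:sssp}

We now prove Theorem~\ref{thm:sssp}. We first reduce to maximum degree $3$. Replace each vertex $v$ by a path of $\deg(v)$ copies, joined by edges of weight zero. Attach each original edge at $v$ to its own copy, and give every copy the offset $q_v$. This preserves $d^q$ and maps neighbors to neighbors. The new graph has $2|E|\le n^2$ vertices, so $\log n$ changes by a constant factor. In the rest of this section, $n$ counts the vertices of the new graph and $d=d^q$.

\begin{algorithm}[ht]
\caption{\textsc{PrivateDistances}$(w,q,\eps,\beta)$}\label{alg:sssp}
\begin{algorithmic}[1]
\State $\ell\gets\lceil\lg(n+1)\rceil$,\quad $\eta\gets\eps/(19\ell^2)$,\quad $\gamma\gets\beta/(\ell^2+1)$,\quad $a\gets\eta^{-1}\ln(11n^2/\gamma)$
\State $y_v\gets\min\{q_v,\ d(v)+na+\Lap(n/\eta)\}$ for each $v\in V$\label{line:init}
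\For{$j=0,\dots,\ell-1$}\Comment{phase $j$}
\State $t_v\gets y_v-6a\ell j$ for each $v\in V$
\For{$i=\ell-1,\dots,0$}
\State $y\gets\textsc{HalveOverlap}(w,y,t,2^i-1)$
\EndFor
\EndFor
\State \Return $y$
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}

\begin{lemma}\label{lem:ssspcorrect}
With probability at least $1-\beta$, the output of Algorithm~\ref{alg:sssp} satisfies $d(v)\le y_v\le d(v)+6a\ell^2$ for all $v$.
\end{lemma}

\begin{proof}
With probability at least $1-ne^{-\eta a}\ge1-\gamma$, all noise terms on Line~\ref{line:init} have magnitude at most $na$. Then $d(v)\le y_v\le d(v)+2na$ and $y\le q$. Labels never increase. So as long as they stay sound, every call meets the hypothesis of Lemma~\ref{lem:step}. With probability at least $1-\beta$, the initialization and all $\ell^2$ calls succeed. Assume this happens.

Let $y^{(j)}$ be the labels after $j$ phases, and let $N_j$ be the number of vertices $v$ with $y^{(j)}_v-d(v)>6a\ell j$. In phase $j$ the bids are fixed, and exactly $N_j$ vertices are active. We claim that $N_{j+1}\le N_j/2$.

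Write $y'=y^{(j+1)}$. The $\ell$ calls of the phase reduce the overlap bound from $2^\ell-1\ge n$ to $0$. Chaining Lemma~\ref{lem:step} gives $\Val_0(y')\ge\Val_{2^\ell-1}(y^{(j)})-3a\ell N_j$. By parts (c) and (d) of Lemma~\ref{lem:val},
\begin{equation}\label{eq:phase}
\sum_v\Bigl[(t_v-d(v))_+-(t_v-y'_v)_+\Bigr]\le3a\ell N_j .
\end{equation}
Every term is nonnegative, because $y'$ is sound. Consider a vertex $v$ counted by $N_{j+1}$. Then $y'_v-d(v)>6a\ell$, and
\[
t_v-d(v)\ge y'_v-6a\ell j-d(v)>6a\ell .
\]
So its term in \eqref{eq:phase} equals $\min(t_v,y'_v)-d(v)>6a\ell$. The claim follows.

Since $N_0\le n<2^\ell$, we conclude that $N_\ell=0$.
\end{proof}

\subsection{Privacy}

Line~\ref{line:init} is $\eta$-DP by Fact~\ref{fact:lap}. All later labels and bids are functions of earlier outputs. By Lemma~\ref{lem:steppriv} and Fact~\ref{fact:comp}, the total privacy cost is $\eta+18\eta\ell^2\le\eps$. Since $6a\ell^2=O(\log^4n\log(n/\beta)/\eps)$, Lemma~\ref{lem:ssspcorrect} completes the proof of Theorem~\ref{thm:sssp}.

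\section{Final Algorithm}\label{sec:final}

For a nonempty $X\subseteq U$, let $F_X(v)=\ST(X\cup\{v\})$. Algorithm~\ref{alg:final} releases $F_X$ for every $X$ with $|X|\le r$. Each such set is the set of entries of some $r$-tuple, so their number $K$ is at most $h^r$.

\begin{algorithm}[ht]
\caption{\textsc{PrivateSteinerValues}$(w,U,k,\eps,\delta,\beta)$}\label{alg:final}
\begin{algorithmic}[1]
\State $\eps_0\gets\eps/\sqrt{8K\ln(1/\delta)}$\Comment{for pure DP, $\eps_0\gets\eps/K$}
\For{each $X\subseteq U$ with $1\le|X|\le r$, in order of increasing size}
\If{$X=\{s\}$}
\State $\hat q_X(s)\gets0$, and $\hat q_X(u)\gets\infty$ for $u\ne s$
\Else
\State $\hat q_X(u)\gets\min_{\emptyset\ne Y\subsetneq X}\bigl(\hat F_Y(u)+\hat F_{X\setminus Y}(u)\bigr)$ for each $u\in V$
\EndIf
\State $\hat F_X\gets\textsc{PrivateDistances}(w,\hat q_X,\eps_0,\beta/K)$
\EndFor
\For{each $S\subseteq U$ with $2\le|S|\le k$}
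\State output the minimum of $\sum_{X\in\mathcal X}\hat F_X(v)$ over all $v\in V$ and all partitions $\mathcal X$ of $S$ into nonempty parts of size at most $r$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}

The next two lemmas are standard. We include their short proofs.

\begin{lemma}[\cite{DW71}]\label{lem:dw}
Let $|X|\ge2$, and let $q_X(u)=\min_{\emptyset\ne Y\subsetneq X}\bigl(F_Y(u)+F_{X\setminus Y}(u)\bigr)$. Then $F_X=d^{q_X}$.
\end{lemma}

\begin{proof}
Take trees for $Y\cup\{u\}$ and $(X\setminus Y)\cup\{u\}$, and a path from $u$ to $v$. Their union connects $X\cup\{v\}$, so $F_X(v)\le d^{q_X}(v)$.

Conversely, root an optimal tree for $X\cup\{v\}$ at $v$. Let $u$ be the deepest vertex whose subtree contains all of $X$. If $u\in X$, take $Y=\{u\}$. Otherwise $X$ meets at least two child subtrees of $u$, and we take $Y$ to be its part in one of them. In both cases the tree contains edge-disjoint connections for $Y\cup\{u\}$, for $(X\setminus Y)\cup\{u\}$, and from $u$ to $v$.
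\end{proof}

\begin{lemma}\label{lem:centroid}
If $2\le|S|\le k$, then $\ST(S)$ is the minimum of $\sum_{X\in\mathcal X}F_X(v)$ over all $v\in V$ and all partitions $\mathcal X$ of $S$ into nonempty parts of size at most $r$.
\end{lemma}

\begin{proof}
Each such sum is the total weight of trees that share $v$ and together contain $S$. So it is at least $\ST(S)$.

Conversely, root an optimal tree $T$ for $S$ anywhere. Let $v$ be the deepest vertex whose subtree contains more than half of $S$. Every component of $T-v$ contains at most $\lfloor|S|/2\rfloor\le r$ vertices of $S$. Partition $S\setminus\{v\}$ by these components, and add the part $\{v\}$ if $v\in S$. The components, each with its edge to $v$, are edge-disjoint, and $F_{\{v\}}(v)=0$. So this sum is at most $w(T)$.
\end{proof}

Let $\Gamma=O(\log^4n\log(nK/\beta)/\eps_0)$ be the error bound of Theorem~\ref{thm:sssp} for one call.

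\begin{lemma}\label{lem:finalcorrect}
With probability at least $1-\beta$, every output of Algorithm~\ref{alg:final} lies between $\ST(S)$ and $\ST(S)+2k\Gamma$.
\end{lemma}

\begin{proof}
Assume that all $K$ calls succeed. We show by induction on $|X|$ that
\[
F_X\le\hat F_X\le F_X+(2|X|-1)\Gamma .
\]
For a single terminal this is Theorem~\ref{thm:sssp}. For $|X|\ge2$, the inductive hypothesis gives $q_X\le\hat q_X\le q_X+(2|X|-2)\Gamma$. The map $q\mapsto d^q$ is monotone and commutes with adding a constant. By Lemma~\ref{lem:dw}, $d^{\hat q_X}$ therefore lies between $F_X$ and $F_X+(2|X|-2)\Gamma$. The call adds an error between $0$ and $\Gamma$.

Hence every sum in the last loop exceeds its true value by an amount between $0$ and $2|S|\Gamma$. Now apply Lemma~\ref{lem:centroid}.
\end{proof}

Since $K\le h^r\le n^k$, we have $\log(nK/\beta)=O(k\log(n/\beta))$. Substituting the two choices of $\eps_0$ gives the two error bounds of Theorem~\ref{thm:main}.

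\subsection{Privacy}

The algorithm reads $w$ only in its $K$ calls to Algorithm~\ref{alg:sssp}. Each call is $\eps_0$-DP, and its offsets depend only on earlier outputs. Fact~\ref{fact:comp} completes the proof of Theorem~\ref{thm:main}.

\subsection{Runtime}

For one candidate, $\Val$ is a minimum-cost flow problem and $\Pen$ is a linear program of polynomial size in edge-flow form. The expensive part is sampling in Algorithm~\ref{alg:step}, which we do by listing all candidates. The total running time is $h^{O(k)}2^{O(|E|\log|E|)}$.

\section{Lower Bound}\label{sec:lower}

\subsection{A Hard Instance for Distances}

\begin{lemma}\label{lem:hard}
For every large enough power of two $L$, there is a connected graph $H_L$ with $O(L^2)$ edges, $2L$ sources and $3L$ sinks, with the following property. For every $\eps\le1$ there is a finite family of weight vectors on $H_L$ such that, if $\delta\le\eps/10$, every $(\eps,\delta)$-DP algorithm that estimates all source--sink distances within $\alpha$, with probability at least $0.9$ on each vector of the family, has $\alpha=\Omega(\sqrt{L/\log L}/\eps)$.
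\end{lemma}

\begin{proof}
\emph{The graph.} A \emph{cell} $(i,z)$, for $0\le i\le L$ and $0\le z<3L$, is an edge from an entry vertex to an exit vertex. We call $i$ its layer. For $i<L$, \emph{connectors} join the exit of $(i,z)$ to the entry of $(i+1,z)$ and, if that cell exists, to the entry of $(i+1,z+1)$. We call these connectors \emph{flat} and \emph{rising}, and we say that they cross \emph{gap} $i$. The sources are the entries of $(0,z)$ for $z<2L$. The sinks are the exits in layer $L$.

Let $\pi$ be the bit-reversal permutation of $\{0,\dots,L-1\}$. Put $b=\lfloor1/\eps\rfloor$, $C=bL+1$ and $B=CL^2+C$. Flat connectors have weight $B$, and rising connectors in gap $i$ have weight $B+C\pi(i)$. Every cell will have weight $0$ or $b$, with weight $0$ in layer $0$.

For $0\le z<2L$ and $0\le s<L$, let $P_{z,s}$ be the path from source $z$ that rises exactly in the gaps $i$ with $\pi(i)<s$. It ends at sink $z+s$, and it is the shortest path to that sink. Indeed, a path with more than $L$ connectors weighs at least $(L+1)B>w(P_{z,s})$. A path with exactly $L$ connectors rises in exactly $s$ gaps. Any other choice of these gaps costs at least $C$ more, while the cells contribute at most $bL<C$.

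\emph{Overlaps.} Let $\mathcal D$ be the set of the $L^2$ cells $(i,z)$ with $1\le i\le L$ and $L\le z<2L$. Each of them lies on exactly $L$ of the paths $P_{z,s}$, one for each $s$. Let $J(c,c')$ be the number of these paths through both $c$ and $c'$.

Take two paths through a cell $c\in\mathcal D$, with parameters $s\le s'$. They share their cell in a layer at distance $g\ge1$ from $c$ only if no gap $i$ in between has $s\le\pi(i)<s'$. Any $g$ consecutive integers contain an aligned dyadic block of some size $2^j>g/4$. The permutation $\pi$ maps this block onto a full residue class modulo $L/2^j$. Hence $s'-s<4L/g$. So at most $L(1+8L/g)\le9L^2/g$ ordered pairs of paths through $c$ share their cell in that layer. Summing over the layers,
\[
\sum_{c'\in\mathcal D\setminus\{c\}}J(c,c')^2\le18L^2(1+\ln L).
\]

Let $N=\lfloor L^2/(7200(1+\ln L))\rfloor$. For a uniformly random $I\subseteq\mathcal D$ of size $N$, the expected sum of $J(c,c')^2$ over ordered pairs of distinct cells of $I$ is at most
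\[
(N/L^2)^2\cdot L^2\cdot18L^2(1+\ln L)\le NL^2/400 .
\]
Fix a set $I$ that meets this bound. Let $A$ be the $2L^2\times N$ incidence matrix of the paths and the cells of $I$. The eigenvalues $\lambda_i$ of $A^{\mathsf T}A$ satisfy $\sum_i(\lambda_i-L)^2\le NL^2/400$. So at most $N/100$ of them are below $L/2$. Let $\Pi$ be the orthogonal projection onto the eigenvectors with eigenvalue at least $L/2$.

\emph{Reconstruction.} Draw $x\in\{\pm1\}^I$ uniformly. Give each cell $c\in I$ the weight $b(1+x_c)/2$, and all other cells weight $0$. The vector of path lengths is $(b/2)Ax$ plus a known vector.

Suppose $\alpha\le(b/40)\sqrt{N/L}$. When the algorithm succeeds, its output gives a vector $v$ with $\|v-Ax\|_2^2\le2L^2(2\alpha/b)^2$. Let $\hat x=\Pi A^+v$, where $A^+$ is the pseudoinverse. We have $\Pi A^+A=\Pi$ and $\|\Pi A^+\|^2\le2/L$. Thus, on success,
\[
\|\hat x-\Pi x\|_2^2\le16L\alpha^2/b^2\le N/100 .
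\]
Also $\E\|x-\Pi x\|_2^2=\operatorname{tr}(\mathrm{Id}-\Pi)\le N/100$. These two error vectors are orthogonal. Guess each $x_c$ by the sign of $\hat x_c$. Each wrong guess contributes at least $1$ to $\|\hat x-x\|_2^2$. So the expected fraction of wrong guesses is at most $0.1+0.02=0.12$.

On the other hand, flipping $x_c$ changes one edge by $b$. By Fact~\ref{fact:group}, the guess for $x_c$ satisfies the privacy inequality for this flip with parameters $(1,e/10)$. Let $p_+$ and $p_-$ be its error probabilities given $x_c=1$ and $x_c=-1$. Then $1-p_\pm\le ep_\mp+e/10$, and so
\[
\frac{p_++p_-}2\ge\frac{1-e/10}{1+e}>0.19 .
\]
This is a contradiction. Hence $\alpha>(b/40)\sqrt{N/L}$, and $b\ge1/(2\eps)$.
\end{proof}

\subsection{Addressing Vertices by Terminals}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $g=\lfloor h/(2r)\rfloor$, and let $L$ be the largest power of two with $3L\le g^r$. Start from $H_L$. Let $D$ bound all distances in $H_L$ over the family of Lemma~\ref{lem:hard}. \emph{Medium} edges will have weight $M=D+1$, and \emph{heavy} edges will have weight $3M$.

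Create $r$ \emph{left} groups and $r$ \emph{right} groups, each of $g$ new terminals. A \emph{left address} is a choice of one terminal from each left group. For each left address, create a vertex and join it by heavy edges to its $r$ terminals. Join it also by a medium edge to one source of $H_L$, in such a way that every source is used. This is possible because $g^r\ge3L$. Do the same on the right side, with the sinks. Attach the remaining $h-2rg$ terminals to $H_L$ by heavy edges. The graph has $h^{O(k)}$ vertices.

Let $S$ consist of a left address and a right address, attached to the source $u$ and the sink $v$. Then $|S|=2r\le k$. We claim that
\begin{equation}\label{eq:address}
\ST(S)=6rM+2M+d_{H_L}(u,v).
\end{equation}
The two address vertices and a shortest path from $u$ to $v$ give a tree of this weight, which is less than $6rM+3M$.

Conversely, take an optimal tree. Every edge at a terminal is heavy, and every heavy edge touches exactly one terminal. So the tree has at least $2r$ heavy edges, and by the upper bound it has exactly $2r$. Hence the terminals of $S$ are leaves, and no other terminal is in the tree.

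The tree contains an address vertex on each side. Each of its address vertices must use its medium edge, because its other edges lead to leaves. The upper bound allows only two medium edges. So the tree has exactly one address vertex on each side, and these are the two named by $S$. The rest of the tree joins $u$ to $v$ inside $H_L$. This proves \eqref{eq:address}.

By \eqref{eq:address}, a private algorithm for Steiner values yields a private algorithm for all source--sink distances of $H_L$, with the same error. Since $L=\Theta_k(h^r)$, Lemma~\ref{lem:hard} gives the theorem.
\end{proof}

\section{An Application: $p$-Median Values}\label{sec:median}

For clients $(s_1,\dots,s_k)\in U^k$, with repetitions allowed, let
\[
\Med_p(s_1,\dots,s_k)=\min_{A\subseteq V,\ 1\le|A|\le p}\ \sum_{j=1}^k\ \min_{v\in A}d_w(s_j,v).
\]
Facilities may be opened anywhere in $V$, so these values are not determined by the distances between terminals. For $p\ge k$ they are all zero.

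\begin{corollary}
Fix $1\le p<k$. There is an $(\eps,\delta)$-DP algorithm that releases all $p$-median values. With probability at least $1-\beta$ its error is
\[
O\bigl(k\sqrt h\,\log^4n\,\log(n/\beta)\sqrt{\log(1/\delta)}/\eps\bigr).
\]
For large $h$ and $\delta\le\eps/10$, error $\Omega(\sqrt{h/\log h}/\eps)$ is necessary for success probability $0.9$, on a graph with $O(h^2)$ vertices.
\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg:final} with $r=1$, so that $K=h$. It releases $d_w(s,v)$ within $\Gamma$ for all $s\in U$ and $v\in V$. Substituting these estimates in the definition changes $\Med_p$ by at most $k\Gamma$.

For the lower bound, take $H_L$ for the largest power of two $L$ with $5L+p-1\le h$. Its sources and sinks are terminals. Attach the remaining terminals as leaves, by edges of weight $D+1$, where $D$ is as above. For a source $u$ and a sink $v$, consider the following $k$ clients: $p-1$ distinct leaves, $k-p$ copies of $u$, and one copy of $v$.

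Opening facilities at these leaves and at $u$ costs $d_w(u,v)\le D$. Any solution of cost at most $D$ must open the $p-1$ leaves, and cannot serve $u$ or $v$ from them. Its one remaining facility serves both $u$ and $v$, at cost at least $d_w(u,v)$. So $\Med_p=d_w(u,v)$, and Lemma~\ref{lem:hard} applies.
\end{proof}

\section{Discussion on Open Problems}

The first question is whether the optimal exponents can be attained in polynomial time. Only the sampling in Algorithm~\ref{alg:step} is inefficient. Any polynomial-time algorithm with the guarantee of Theorem~\ref{thm:sssp} would make all our upper bounds polynomial for fixed $k$.

Second, we have not determined the optimal error under pure DP. For Steiner values, our results place its exponent between $\lfloor k/2\rfloor/2$ and $\lfloor k/2\rfloor$.

Finally, our bounds are optimal as functions of $h$ and $k$ when the graph may be polynomially larger than $U$. On smaller graphs it can be better to release all distances and compute the values from them. We do not determine the optimal error as a function of $n$, which is the all-pairs distance problem of Sealfon.

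\end{document}
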